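\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~\hbox{$\Box$}\medskip}
\def\T{{\cal T}}
\def\C{{\bf C}}
\def\Sch{{\mathfrak S}}
\def\dd{\partial}

\begin{document}

\title{\bf Thom polynomials and Schur functions:\\
the singularities $A_4(-)$, $A_5(-)$,\\ and a lower bound for $A_d(-)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Applying divided differences to the residue formula of B\'erczi and Szenes,
we obtain cancellation-free Schur function expansions of the Thom polynomials
of the Morin singularities
$A_4,A_5:(\C^{\bullet},0)\to(\C^{\bullet+k},0)$ for all $k\ge0$.
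For every $A_d$ and every $k$, we prove an explicit lower bound for all the
Schur coefficients. It is attained for the partitions with parts at most $k+2$,
and it determines exactly which Schur functions occur.
\end{abstract}

\section{Introduction}

The {\it Thom polynomial} of a singularity expresses, in characteristic classes,
the class of the locus where a general map of complex manifolds has that
singularity (see \cite{T}, \cite{Rim}). Pragacz and Weber \cite{PW} proved that
its coefficients in the basis of Schur functions are nonnegative. One would like
to have formulas in which this nonnegativity is visible. For the Morin
singularities $A_d:(\C^{\bullet},0)\to(\C^{\bullet+k},0)$, the problem of finding
the Schur function expansions is put forward in \cite[Section 7.1]{OP}.

Such formulas are known, for all $k$, when $d=1$ (Thom \cite{T}), $d=2$
(Ronga \cite{Ro}) and $d=3$ (Lascoux and Pragacz \cite{LP}). For $A_4$, the
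expansions with $k=0,1$ are listed in \cite{PW}, and those with $k=2,3$ were found by
\"Ozt\"urk \cite{O}. Pragacz \cite{P} split the Thom polynomial of $A_d$ into
{\it $h$-parts} and computed the $1$-part for all $d$ and $k$.

B\'erczi and Szenes \cite{BSz} expressed the same Thom polynomials as iterated
residues. Their formula contains a polynomial which they computed by hand for
$d\le5$ and by computer for $d=6$; see \cite{Ka} and \cite{B} for later residue
formulas. A Schur coefficient extracted from it is an alternating sum of $d!$
Laurent coefficients.

In the present paper, we remove all the signs for $A_4$ and $A_5$, for every $k$.
Our main Theorem \ref{main} gives each Schur coefficient as a number of paths
counted with positive weights. For $A_4$, Theorem \ref{A4} also gives every
$h$-part in closed form. The $3$-part first appears for $k=5$, and it is governed
by a Pascal staircase like the one in \cite{LP}.

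For arbitrary $d$ and $k$, Theorem \ref{bound} bounds all the Schur coefficients
from below. The bound is an equality for the partitions with parts at most $k+2$,
and these coefficients are given by a product formula. It follows that
{\it every} partition of $d(k+1)$ with at most $d$ parts occurs. This determines
the largest $h$ with a nonzero $h$-part, an invariant introduced at the end of
\cite{P}. We do not obtain a complete cancellation-free expansion for $d\ge6$.

The idea of the main proof is to write the rational function of \cite{BSz} as a
sum of products of two factors, each obtained from $1$ by operators that act
positively on Schubert polynomials. Divided differences are self-adjoint for the
residue pairing, so the operators can be moved from one factor to the other.

\section{Reminder on Thom polynomials}

The singularity $A_d$ has local algebra $\C[[t]]/(t^{d+1})$. As in \cite{LP}, we
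put $r=k+1$ and denote its Thom polynomial by $\T^{A_d}_r$. This is a polynomial
of degree $dr$ in the Chern classes $c_i$ of the virtual normal bundle of the map.
We write $S_i=c_i$, with $S_0=1$ and $S_i=0$ for $i<0$.

Take variables $z_1,\dots,z_d$, and write $x=z_1$, $y=z_2$. Outside
Section \ref{alld}, the following letters denote fixed linear forms:
\begin{equation}\label{letters}
\begin{gathered}
a=2x,\quad b=3x,\quad c=4x,\quad e=x+y,\quad f=2y,\\
g=x+z_3,\quad u=x+z_4,\quad v=y+z_3,\\
p=2x+y,\quad q=3x+y,\quad s=\tfrac12(z_1+z_2+z_3+z_4).
\end{gathered}
\end{equation}
For lists $U_1,\dots,U_m$ of linear forms, written by juxtaposition, we set
$$
[U_m|\cdots|U_1]=\prod_{l=1}^m\ \prod_{t\in U_l}\frac1{z_{d+1-l}-t}\,.
$$
Thus the last slot always refers to $z_d$. For example, if $d=4$, then
$[a|af]^{-1}=(z_3-2x)(z_4-2x)(z_4-2y)$. Rational functions are identified with
their Laurent series in the domain $|z_1|\ll\cdots\ll|z_d|$.

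For $d=3,4,5$ respectively, put
$$
\begin{aligned}
G_3&=[a|ae],\\
G_4&=(z_4-p)\,[a|ae|aefg],\\
G_5&=(z_5-p)\,Q\,[a|ae|aefg|aefguv],
\end{aligned}
$$
where\footnote{In expanded form,
$Q=2z_1^2+3z_1z_2-2z_1z_5+2z_2z_3-z_2z_4-z_2z_5-z_3z_4+z_4z_5$.
The polynomial $\widehat Q_5$ of \cite{BSz} is $(2z_1+z_2-z_5)Q$.}
\begin{equation}\label{Q}
Q=(z_2-a)(z_3-e)+(z_2-a)(z_5-v)+(z_4-f)(z_5-v).
\end{equation}

\begin{theorem}[{\cite[formula (7.26) and Section 8]{BSz}}]\label{BS}
For $d=3,4,5$ and $r\ge1$, the polynomial $\T^{A_d}_r$ is the constant term of
$$
G_d\ \prod_{i<j}(z_j-z_i)\ \prod_{l=1}^d\Bigl(\sum_i S_i\,z_l^{\,r-i}\Bigr).
$$
\end{theorem}

For general $d$ we shall use another description. Let $\mathfrak m$ be the maximal
ideal of $\C[[x_1,\dots,x_n]]$ and ${\cal J}=\mathfrak m/\mathfrak m^{d+2}$. Let
${\rm Gr}$ be the Grassmannian of $d$-dimensional quotients of $\cal J$, with
universal quotient bundle $V$. Denote by $H\subset{\rm Gr}$ the closure of the set of
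quotient algebras isomorphic to $t\C[t]/(t^{d+1})$. It is irreducible of dimension
$d(n-1)$.

\begin{proposition}[{Damon; see \cite[Section 4]{FR}}]\label{Damon}
Let $m=n+r-1$, and specialize $S_i$ to the $i$th elementary symmetric function
of variables $\xi_1,\dots,\xi_m$. If $z_1,\dots,z_d$ are the Chern roots of $V$, then
$$
\T^{A_d}_r=\int_H\ \prod_{j=1}^m\prod_{l=1}^d(\xi_j+z_l).
$$
\end{proposition}
This is the push-forward formula for Damon's partial resolution, with the
Chern roots of the source set equal to zero.

\section{Reminder on Schur functions and Schubert polynomials}

Partitions are written in increasing order. For any sequence of integers
$I=(i_1,\dots,i_d)$, we set
$$
S_I=\bigl|S_{i_\mu+\mu-\nu}\bigr|_{1\le\mu,\nu\le d}\,.
$$
When a list $U$ is given as an argument, $S_i(U)$ is its complete symmetric function
and $S_I(U)$ is its Schur polynomial. The {\it $h$-part} of $\T^{A_d}_r$ collects the
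terms whose partitions contain the rectangle $((r+h-1)^h)$ but not the rectangle
$((r+h)^{h+1})$.

Define a linear map $\Phi_r$ on Laurent polynomials by
$$
\Phi_r(z_1^{\beta_1}\cdots z_d^{\beta_d})
=S_{r+\beta_d+d-1,\ \dots,\ r+\beta_2+1,\ r+\beta_1}\,.
$$
It is alternating in $\beta_1,\dots,\beta_d$, and it vanishes if some
$\beta_l<1-d-r$. So it kills all but finitely many monomials of a given degree, and
extends to homogeneous Laurent series. Expanding the Vandermonde determinant in
Theorem \ref{BS}, we get
\begin{equation}\label{TG}
\T^{A_d}_r=\Phi_r(G_d).
\end{equation}
A monomial with exactly $h$ nonnegative exponents contributes only to the $h$-part.

Let $\sigma_i$ exchange $z_i$ and $z_{i+1}$, and let
$\dd_iF=(F-\sigma_iF)/(z_i-z_{i+1})$ for $1\le i<d$. The map $\Phi_r$ kills
every $\sigma_i$-invariant series. For Laurent polynomials $F$ and $F'$, the difference
$F\,\dd_iF'-F'\,\dd_iF$ is $\sigma_i$-invariant. Hence
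\begin{equation}\label{adj}
\Phi_r(F\,\dd_iF')=\Phi_r(F'\,\dd_iF).
\end{equation}
If $t$ does not involve $z_i,z_{i+1}$, if $l>i+1$, and if $\kappa$ is a constant, then
\begin{equation}\label{rules}
\begin{aligned}
\dd_i\,\frac1{z_{i+1}-t}&=\frac1{(z_i-t)(z_{i+1}-t)}\,,\\
\dd_i\,\frac1{z_l-t-\kappa z_i}&=
\frac{\kappa}{(z_l-t-\kappa z_i)(z_l-t-\kappa z_{i+1})}\,.
\end{aligned}
\end{equation}

In all our brackets, a factor $z_l-t$ has $t$ depending on $z_1,\dots,z_{l-1}$ only.
Call a polynomial multiple of such a bracket {\it $i$-regular} if no factor
$z_{i+1}-t$ of its denominator involves $z_i$. Its Laurent series then converges
absolutely in the $\sigma_i$-stable domain where $|z_j|\ll|z_l|$ for all $j<l$ with
$(j,l)\ne(i,i+1)$. Therefore $\sigma_i$ and $\dd_i$ may be applied to it term by term.
This remains true if the series is written as a sum of Laurent polynomials with
nonnegative coefficients.

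\smallskip

Let $\Sch_w$ be the Schubert polynomial of a permutation $w$ of the positive
integers \cite{LS}. Its coefficients are nonnegative integers, and $\Sch_{\rm id}=1$.
It depends only on $z_1,\dots,z_d$ exactly when $w$ has no descent beyond $d$; we consider
only such $w$. Write $\Lambda_{j,l}$ for the $j$th elementary symmetric function of
$z_1,\dots,z_l$, where $1\le j\le l\le d$, and put $\theta=z_1\cdots z_d$.
We recall two rules (\cite{LS}, \cite{So}).

\begin{itemize}
\item[(R1)] $\dd_i\Sch_w=\Sch_{w\sigma_i}$ if $w(i)>w(i+1)$, and $\dd_i\Sch_w=0$
otherwise.
\item[(R2)] $\Lambda_{j,l}\,\Sch_w=\sum\Sch_{w'}$. The sum is over the
permutations $w'$, each taken once, which can be written as
$w(\mu_1,\nu_1)\cdots(\mu_j,\nu_j)$, where $\mu_i\le l<\nu_i$, the $\mu_i$ are
distinct, and each transposition raises the length by one.
\end{itemize}
If $w(1)>\cdots>w(d)$, then $\Sch_w=\prod_l z_l^{w(l)-1}$. Otherwise $\Sch_w$ is
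invariant under some $\sigma_i$ with $i<d$. This gives a third rule.
\begin{itemize}
\item[(R3)] Put $i_{d+1-l}=w(l)+l+r-n-2$ for $1\le l\le d$. Then
$\Phi_r(\theta^{-n}\Sch_w)=S_I$ if $I=(i_1,\dots,i_d)$ is a partition, and
$\Phi_r(\theta^{-n}\Sch_w)=0$ otherwise.
\end{itemize}

\begin{definition}\rm
A {\it word} is a composition of operators $\dd_i$ and of multiplications by the
$\Lambda_{j,l}$ and by $\theta^{-1}$. A {\it positive series} is a formal sum of words
with nonnegative weights.
\end{definition}
For a word $W$, the rules (R1)--(R3) compute the Schur function expansion of
$\Phi_r(W\cdot1)$ without any subtraction.

\section{Main result and its proof}

If $t$ is a polynomial in the $\Lambda_{j,l}$ with nonnegative coefficients, consider
the multiplication operators
$$
R(t)=\sum_{j\ge0}\frac{t^j}{z_d^{\,j+1}}\,,\qquad
K(t)=\sum_{j\ge0}\frac{t^j}{(z_{d-1}z_d)^{j+1}}\,.
$$
They are positive series, since $z_d^{-1}=\theta^{-1}\Lambda_{d-1,d-1}$ and
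$(z_{d-1}z_d)^{-1}=\theta^{-1}\Lambda_{d-2,d-2}$. All the arguments used below are
allowed, because
$$
\begin{gathered}
x=\Lambda_{1,1},\quad e=\Lambda_{1,2},\quad a=2x,\quad p=x+e,\quad q=2x+e,\\
s=\tfrac12\Lambda_{1,4},\quad xy=\Lambda_{2,2},\quad e\cdot g=x^2+\Lambda_{2,3}.
\end{gathered}
$$
Every operator acts on all that stands to its right. For $d=4,5$, put
$$
\Gamma=x\,R(a)\,(\dd_1+2\dd_{d-1})\,K(4xy).
$$
For $d=5$, define six more positive series:
$$
\begin{aligned}
C&=K(e\cdot g)\,(\dd_2+\dd_4)\,e\,R(e),&
N_1&=\dd_2\,R(p)\bigl(C+\dd_3\dd_2R(e)\bigr),\\
N_2&=R(p)\,\dd_3\,C,&
N_3&=\dd_4\,R(p)\bigl(C+\dd_3\dd_4R(e)\bigr),\\
N&=R(q)\,(N_1+N_2+N_3),\quad&
M&=\tfrac12R(s)\,(N_1+\dd_2\dd_1C).
\end{aligned}
$$
Finally, for $d=3,4,5$ respectively, set
$$
\begin{aligned}
\Omega_3&=R(a)\,\dd_2\,R(e),\\
\Omega_4&=\bigl(R(a)\,\dd_3\dd_2+\Gamma\bigr)\,R(p)\,(\dd_2+\dd_3)\,R(e),\\
\Omega_5&=R(a)\,\dd_4\dd_3\dd_2\,N
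+\Gamma\bigl(\dd_3N+\dd_3\dd_4(xN+2N_1+N_2)+\dd_4M\bigr).
\end{aligned}
$$
These positive series do not depend on $r$.

\begin{theorem}\label{main}
Let $d\in\{3,4,5\}$, and expand $\Omega_d=\sum_W\omega_W\,W$ into words. For every
$r\ge1$,
$$
\T^{A_d}_r=\sum_W\omega_W\,\Phi_r(W\cdot1),
$$
and only finitely many summands are nonzero.
\end{theorem}

So the coefficient of $S_I$ counts paths of permutations. A path starts at the
identity, follows a word $W$ by the rules (R1) and (R2), and ends at the permutation
which (R3) sends to $I$, where $n$ is the number of letters $\theta^{-1}$ in $W$. It is
counted with weight $\omega_W$.

The case $d=3$ is another form of the theorem of \cite{LP}, included for comparison.
For example, the terms of $\Omega_3$ with exponents $(1,0)$, $(0,1)$, $(1,1)$ in
$R(a)$, $R(e)$ contribute $2$, $1$, $2$ to the coefficient $5$ of $S_{r-1,r,r+1}$.

\smallskip

The proof rests on three lemmas. We often write a linear form as a sum of
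factors of a denominator, a device which goes back to Elliott \cite{E}.

\begin{lemma}\label{split}
We have $G_3=[a|a]\,[e]$, \ $G_4=\bigl([a|a|a]+[a|af]\bigr)\,[e|eg]$, and
$$
\begin{aligned}
G_5={}&\bigl([a|a|a|a]+[a|a|af]\bigr)\,[e|eg|egu]+[af|af]\,[eg|eguv]\\
&+[a|af|af]\,\bigl(x\,[e|eg|egu]+2[eg|egu]+[e|e|egu]+[e|eg|eg]\bigr).
\end{aligned}
$$
\end{lemma}
\proof
The case $d=3$ is clear. The case $d=4$ follows from
\begin{equation}\label{pf}
z_d-p=(z_2-a)+(z_d-f).
\end{equation}
For $d=5$, the three summands of (\ref{Q}) show that $G_5/(z_5-p)$ equals
$$
[a|af|af]\,[eg|eguv]+[a|af|af]\,[e|eg|egu]+[a|a|a|af]\,[e|eg|egu].
$$
Multiply the first product by $z_5-p=(z_3-a)+(z_5-v)$, the second by
$$
z_5-p=x+(z_3-e)+(z_4-g)+(z_5-u),
$$
and the third by (\ref{pf}). The term $[a|af|af]\,[eg|egu]$ arises twice, and the sum is
as stated.
\qed

\begin{lemma}\label{first}
We have $[a|\cdots|a]=\dd_2\cdots\dd_{d-1}R(a)\cdot1$, where the bracket has $d-1$
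slots. For $d=4,5$,
$$
[a|af]=K(4xy)\,(\dd_1+2\dd_{d-1})\,x\,R(a)\cdot1.
$$
For $d=5$, moreover,
$$
[a|a|af]=\dd_3[a|af],\quad [af|af]=\dd_4[a|af],\quad
[a|af|af]=\dd_4\dd_3[a|af].
$$
\end{lemma}
\proof
Since $R(a)\cdot1=[a]$, everything except the formula for $[a|af]$ follows from
(\ref{rules}). The identity $z_{d-1}z_d-4xy=z_d(z_{d-1}-a)+a(z_d-f)$ gives
$$
(z_{d-1}z_d-4xy)\,[a|af]=z_d\,[af]+a\,[a|a].
$$
Now $2x[a]=z_d[a]-1$. So (\ref{rules}) yields $\dd_1(x[a])=z_d[af]$ and
$2\dd_{d-1}(x[a])=a[a|a]$.
\qed

\begin{lemma}\label{second}
For $d=4$, we have $[e|eg]=R(p)(\dd_2+\dd_3)R(e)\cdot1$. For $d=5$, we have
$$
\begin{aligned}
C\cdot1&=[e|eg],& N_1\cdot1&=[eg|egu],& N_2\cdot1&=[e|e|egu],\\
N_3\cdot1&=[e|eg|eg],& N\cdot1&=[e|eg|egu],& M\cdot1&=[eg|eguv].
\end{aligned}
$$
\end{lemma}
\proof
For $d=4$, the identity $z_4-p=(z_3-e)+(z_4-g)$ gives
$$
(z_4-p)[e|eg]=[eg]+[e|e]=(\dd_2+\dd_3)[e].
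$$

Let $d=5$. As in the previous proof,
$$
(z_4z_5-e\cdot g)\,[e|eg]=z_5[eg]+e\,[e|e]=(\dd_2+\dd_4)(e\,[e]),
$$
which is the claim for $C$.

For $N_1$, we use $z_5-p=(z_4-e)+(z_5-u)$ and (\ref{rules}):
$$
(z_5-p)[e|egu]=[e|eg]+[egu],\quad [egu]=\dd_3\dd_2[e],\quad
\dd_2[e|egu]=[eg|egu].
$$

For $N_2$, we note that
$$
(z_3-e)(z_5-u)-(z_4-e)(z_5-g)=(z_3-z_4)(z_5-p).
$$
Hence $\dd_3[e|eg]=(z_5-p)[e|e|egu]$.

For $N_3$, we use $z_5-p=(z_3-e)+(z_5-g)$ and (\ref{rules}):
$$
(z_5-p)[e|e|eg]=[e|eg]+[e|e|e],\quad [e|e|e]=\dd_3\dd_4[e],\quad
\dd_4[e|e|eg]=[e|eg|eg].
$$

The claim for $N$ follows from $z_5-q=(z_3-e)+(z_4-g)+(z_5-u)$.

For $M$, the identity $2(z_5-s)=(z_5-u)+(z_5-v)$ gives
$$
2(z_5-s)[eg|eguv]=[eg|egu]+[eg|egv],
$$
and $[eg|egv]=\dd_2[e|egv]=\dd_2\dd_1[e|eg]$.
\qed

\noindent{\bf Proof of Theorem \ref{main}.}
In Lemmas \ref{first} and \ref{second}, each $\dd_i$ is applied to an $i$-regular
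function. So these lemmas remain true when the positive series are applied to $1$
word by word. Together with Lemma \ref{split}, they express $G_d$ as a weighted sum
of products $(W\cdot1)(W'\cdot1)$. Here the word $W$ comes from the factor containing
$a$, and the word $W'$ from the factor containing $e$.

A given monomial occurs in only finitely many of these products. For the series with
integer weights, this holds because all coefficients are nonnegative integers and
their sum is finite. The only other factor is $\frac12R(s)$, whose terms have distinct
degrees in $z_5$. It is applied last in $M$, and each monomial of a product of our Laurent
series comes from finitely many monomials of the factors. Therefore $\Phi_r$ kills all
but finitely many of the products.

By (\ref{adj}), we have
$$
\Phi_r\bigl((W\cdot1)(W'\cdot1)\bigr)=\Phi_r(W^{\rm op}\,W'\cdot1),
$$
where $W^{\rm op}$ is $W$ read backwards. Read backwards, the series of
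Lemma \ref{first} for
$$
[a|\cdots|a],\quad[a|af],\quad[a|a|af],\quad[af|af],\quad[a|af|af]
$$
become, respectively,
$$
R(a)\dd_{d-1}\cdots\dd_2,\quad\Gamma,\quad\Gamma\dd_3,\quad\Gamma\dd_4,\quad
\Gamma\dd_3\dd_4.
$$
Substituting these and the series of Lemma \ref{second} in Lemma \ref{split}, we get
$\Omega_d$, together with the term $\Gamma\dd_3\dd_4N_3$ if $d=5$. That term vanishes word
by word, since $\dd_4^2=0$. The theorem now follows from (\ref{TG}).
\qed

For $A_4$, the answer can be written without Schubert polynomials. We consider
arrays $X=(X_{ij})_{0\le i<j}$ of polynomials in $x,y$. For a linear form $t$, and a
list $U$ of $|U|\ge1$ linear forms, define arrays by
$$
\begin{aligned}
(t*X)_{ij}&=\sum_{0\le i'<i\le j'<j}t^{\,i+j-i'-j'-2}\,X_{i'j'}\,,\\
B(U)_{ij}&=\sum_{n=|U|}^{j-1}S_{n-|U|}(U)\ a^{\min(i,n)}\
S_{\max(0,i-n),\,j-1-n}(2x,2y)\,,\\
D(U)_{ij}&=\sum_{n=i}^{j-1}S_{n+1-|U|}(U)\ b^{\,i+j-1-n}\,,
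\end{aligned}
$$
and put
$$
P=2B(b,c,e)+2\bigl(e*B(c)\bigr)+a*D(c,e)+x\,\bigl(a*(e*D(c))\bigr).
$$
Define integers $\gamma^{ij}_{lm}$ by
$$
\dd_1P_{ij}=\sum_{0\le l\le m}\gamma^{ij}_{lm}\,S_{l,m}(x,y).
$$
Each $P_{ij}$ is given as a sum of products $x^n(x+y)^{n'}S_{l,m}(x,y)$, and $\dd_1$
replaces $x^n$ by $S_{n-1}(x,y)$. So Pieri's rule computes the $\gamma^{ij}_{lm}$
without subtraction.

Next, define a Pascal staircase $(E_{ij})_{i\ge j\ge0}$ by
$$
E_{i0}=\sum_{n=1}^i(4^{n+1}-3^{n+1}),\qquad E_{jj}=0,\qquad
E_{ij}=E_{i-1,j}+E_{i,j-1}\quad(i>j>0).
$$
Its rows $i=1,2,3,4$ are
$$
\begin{array}{ccccc}
7&0\\
44&44&0\\
219&263&263&0\\
1000&1263&1526&1526&0
\end{array}
$$
Recall from \cite{P} that the $1$-part of $\T^{A_4}_r$ is
$$
F^{(4)}_r=\sum_{0\le j_1\le j_2\le j_3\le r}S_{j_1,j_2,j_3}(2,3,4)\
S_{r-j_3,\,r-j_2,\,r-j_1,\,r+j_1+j_2+j_3}\,.
$$

\begin{theorem}\label{A4}
For $r\ge1$, the polynomial $\T^{A_4}_r$ is the sum of $F^{(4)}_r$, of the $2$-part
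$$
\sum_{0\le i<j\le r+2}\ \ \sum_{0\le l\le m}\gamma^{ij}_{lm}\
S_{r+2-j,\ r+1-i,\ r+1+l,\ r+1+m}\,,
$$
and of the $3$-part
$$
\sum_{\substack{0\le l<m<n\\ l+m+n\le r-3}}
\Bigl(\sum_{l<j\le m<i\le n}2^{\,l+m+n+2-i-j}\,E_{ij}\Bigr)\,
S_{r-3-l-m-n,\ r+2+l,\ r+1+m,\ r+n}\,.
$$
\end{theorem}
We postpone the proof to the Appendix. For $r=2$, the $2$-part is
$$
10S_{1133}+21S_{233}+104S_{134}+76S_{44}+240S_{35}\,.
$$
The $3$-part is zero for $r\le5$. It equals $176S_{888}$ for $r=6$, and
$176S_{1999}+1404S_{9,9,10}$ for $r=7$.

\section{A lower bound for all Morin singularities}\label{alld}

For $d,r\ge1$, put
$$
L^{(d)}_r=\sum S_{i_1}S_{i_2}\cdots S_{i_d}\,,
$$
summed over all sequences of nonnegative integers with $i_1+\cdots+i_l\ge lr$ for
$l<d$, and $i_1+\cdots+i_d=dr$. The Schur coefficients of $L^{(d)}_r$ are sums of
Kostka numbers.

\begin{theorem}\label{bound}
Let $d,r\ge1$.

\noindent
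(i) The difference $\T^{A_d}_r-L^{(d)}_r$ is a nonnegative combination of Schur
functions indexed by partitions with at most $d$ parts.

\noindent
(ii) Let $I\subset((r+1)^d)$ be a partition of $dr$, and let $J$ be its complement in
this rectangle. The coefficient of $S_I$, both in $\T^{A_d}_r$ and in $L^{(d)}_r$, is
$$
\frac1{d+1}\,S_J(\underbrace{1,\dots,1}_{d+1})
=\frac1{d+1}\prod_{\square\in J}
\frac{d+1+{\rm content}(\square)}{{\rm hook}(\square)}\,.
$$
\end{theorem}
For $d=4$ and $J=22,\,13,\,4$, part (ii) gives $10$, $21$, $14$. These are indeed the
values of $\dd_1P_{23}$, $\dd_1P_{14}$, $\dd_1P_{05}$.

\smallskip

We use the notation of Proposition \ref{Damon}, with $n\ge2$. Write
${\cal J}={\cal J}'\oplus{\cal J}''$, where ${\cal J}'$ is spanned by the monomials of total
degree at most one in $x_3,\dots,x_n$, and ${\cal J}''$ by the other monomials. Let
$Y\subset{\rm Gr}$ be the closed set of quotients which kill ${\cal J}''$ and are quotient
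$\C[x_1,x_2]$-modules of ${\cal J}'$.

A point of $Y$ is an isomorphism class of tuples $(V,X_1,X_2,v_1,\dots,v_n)$. Here
$X_1,X_2$ are nilpotent operators on a $d$-dimensional space $V$, the vectors $v_i$
(the images of the $x_i$) generate $V$ under these operators, and
\begin{equation}\label{rel}
X_1X_2=X_2X_1,\qquad X_1v_2=X_2v_1\,.
\end{equation}
Let $Y^\circ\subset Y$ be the open set where $v_1$ is a cyclic vector of $X_1$. On it we
identify $V$ with $t\C[t]/(t^{d+1})$, so that $v_1=t$ and $X_1$ is multiplication by $t$.
Then $v_2,\dots,v_n$ are arbitrary, and (\ref{rel}) says that $X_2$ is multiplication
by $v_2$. So $Y^\circ$ is an affine space of dimension $d(n-1)$. Denote its closure by
$\overline{Y^\circ}$.

\begin{lemma}\label{deg}
The cycle $[H]-[\overline{Y^\circ}]$ is rationally equivalent in ${\rm Gr}$ to an
effective cycle. If $n=2$, then $H=\overline{Y^\circ}$.
\end{lemma}
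\proof
The substitutions $x_1=t$, $x_i=v_i(t)$ form a dense open subset of $H$. Their
restrictions to ${\cal J}'$ are exactly the points of $Y^\circ$. This settles the case $n=2$,
where ${\cal J}''=0$. In general, compose the quotient maps with the automorphism of $\cal J$
which is $1$ on ${\cal J}'$ and $\varepsilon$ on ${\cal J}''$. As $\varepsilon\to0$, the translates
of $H$ tend to an effective cycle of dimension $d(n-1)$ whose support contains $Y^\circ$.
\qed

The next lemma also follows from the irreducibility theorem of Bulois and Evain
\cite{BE}. We include the dimension count, which is of a standard kind.

\begin{lemma}\label{dim}
We have $\dim(Y\setminus Y^\circ)<d(n-1)$.
\end{lemma}
\proof
Fix $V=\C^d$. The group $GL(V)$ acts freely on the tuples above. So it suffices to show
that the quadruples $(X_1,X_2,v_1,v_2)$ satisfying (\ref{rel}), with $X_1,X_2$
nilpotent and $v_1$ not cyclic for $X_1$, form a set of dimension less than $d^2+d$.

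Extend $X_i$ to an operator $\widetilde X_i$ on $\C\oplus V$ by $1\mapsto v_i$. We get a pair of
commuting nilpotent elements of the algebra $\mathfrak p$ of operators preserving
$V$, and $\dim\mathfrak p=d^2+d+1$. As $v_1$ is not cyclic, $\widetilde X_1$ has
$\rho\ge2$ Jordan blocks.

Among the blocks whose generator is not in $V$, choose a shortest one. Subtracting
multiples of its generator from the other generators, we get a Jordan basis in which
all vectors but one lie in $V$. Hence $\widetilde X_1$ lies in one of finitely many
conjugacy classes under the unit group of $\mathfrak p$. Moreover, the projections onto
the blocks span a $\rho$-dimensional subspace of the centralizer $\mathfrak c$ of
$\widetilde X_1$ in $\mathfrak p$. This subspace has no nonzero nilpotent element, so the cone
of nilpotent elements has codimension at least $\rho$ in $\mathfrak c$.

The conjugacy class has dimension $\dim\mathfrak p-\dim\mathfrak c$. Thus the pairs lying over it
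form a set of dimension at most $\dim\mathfrak p-\rho<d^2+d$.
\qed

The following computation adapts the construction used by Negu\c t \cite{N} for
flags of sheaves on the plane; compare also Kazarian's construction in \cite{Ka}.

\begin{proposition}\label{int}
Let $F$ be a symmetric polynomial in the Chern roots $z_1,\dots,z_d$ of $V$. Then
$\int_{\overline{Y^\circ}}F$ is the coefficient of $(z_1\cdots z_d)^{n-1}$ in
$$
F(z_1,\dots,z_d)\ \prod_{l=1}^{d-1}\ \sum_{j\ge0}(z_l/z_{l+1})^j\,.
$$
\end{proposition}
\proof
Let $\cal M$ parametrize the tuples $(V,X_1,X_2,v_1,\dots,v_n)$ generated by the
$v_i$, {\it without} the relations (\ref{rel}), together with a chain of quotients
$$
V=V_d\to V_{d-1}\to\cdots\to V_0=0,\qquad\dim V_l=l,
$$
such that both $X_i$ map $\ker(V\to V_{l-1})$ into $\ker(V\to V_l)$. Given the induced
tuple on $V_{l-1}$, the map
$$
\C^n\oplus V_{l-1}\oplus V_{l-1}\to V_{l-1},\qquad
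(\alpha,w_1,w_2)\mapsto\sum\alpha_iv_i+X_1w_1+X_2w_2,
$$
is onto. Let ${\cal K}_l$ be its kernel. The possible $V_l$ are the quotients of
$\C^n\oplus V_{l-1}\oplus V_{l-1}$ by the hyperplanes of ${\cal K}_l$. So $\cal M$ is a
tower of projective bundles, of dimension $d(n-1)+\binom d2$.

Take for $z_l$ the first Chern class of $\ker(V_l\to V_{l-1})$. The bundle ${\cal K}_l$
has rank $n+l-1$ and the same Chern classes as $V_{l-1}$. Hence the push-forward at the
$l$th step divides by $z_l^n\prod_{i<l}(z_l-z_i)$, expands in $1/z_l$, and takes the
coefficient of $z_l^{-1}$.

The commutator of $X_1$ and $X_2$ shifts the filtration by two steps, and
$X_1v_2-X_2v_1$ lies in $\ker(V\to V_1)$. So (\ref{rel}) is the vanishing of a section of
a bundle of rank $\binom{d-1}2+d-1=\binom d2$, with Euler class
$$
\prod_{i\le l-2}(z_l-z_i)\ \prod_{l\ge2}z_l\,.
$$
The zero scheme $Z$ of this section maps to $Y$.

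Consider the open part of $\cal M$ where $v_1$ is cyclic for $X_1$. There
$V_l=V/X_1^lV$. This part is an affine space, whose coordinates are the strictly triangular
matrix $X_2$ and the vectors $v_2,\dots,v_n$. The $\binom d2$ equations (\ref{rel}) are
linear in these coordinates, and their solution space $Y^\circ$ has codimension
$\binom d2$. So the section is transverse there.

By Lemma \ref{dim}, the localized Euler class on $Z$ \cite[Section 14.1]{F} therefore
pushes forward to $[\overline{Y^\circ}]$. Thus $\int_{\overline{Y^\circ}}F$ is the coefficient
of $(z_1\cdots z_d)^{-1}$ in
$$
F\cdot\frac{\prod_{i\le l-2}(z_l-z_i)\,\prod_{l\ge2}z_l}
{\prod_lz_l^n\,\prod_{i<l}(z_l-z_i)}
=\frac{F}{\prod_lz_l^n\,\prod_{l<d}(1-z_l/z_{l+1})}\,,
$$
as claimed.
\qed

\noindent{\bf Proof of Theorem \ref{bound}.}
Specialize the $S_i$ as in Proposition \ref{Damon}. By the dual Cauchy formula,
\begin{equation}\label{cauchy}
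\prod_{j,l}(\xi_j+z_l)=\prod_{l=1}^d\Bigl(\sum_iS_i\,z_l^{\,m-i}\Bigr)
=\sum_{I\subset(m^d)}S_I\cdot S_{I^c}(z_1,\dots,z_d),
\end{equation}
where $I^c$ is the complement of $I$ in $(m^d)$.

The product of geometric series in Proposition \ref{int} is the sum of all monomials $z^\alpha$
of degree zero with $\alpha_1+\cdots+\alpha_l\ge0$ for every $l$. Paired with
(\ref{cauchy}), the monomial $z^\alpha$ gives $S_{r+\alpha_1}\cdots S_{r+\alpha_d}$. So the
integral of (\ref{cauchy}) over $\overline{Y^\circ}$ is $L^{(d)}_r$, and
\begin{equation}\label{diff}
\T^{A_d}_r-L^{(d)}_r=\sum_{I\subset(m^d)}S_I\int_{[H]-[\overline{Y^\circ}]}
S_{I^c}(z_1,\dots,z_d).
\end{equation}
Each $S_{I^c}(z_1,\dots,z_d)$ is a Schubert class of ${\rm Gr}$ or zero. By Kleiman's
transversality theorem and Lemma \ref{deg}, the integrals are nonnegative. For
$m\ge dr$ the specialization is injective in degree $dr$. This proves (i).

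Now take $n=2$, so that $m=r+1$. The specialization kills the $S_I$ having a part larger
than $r+1$, and keeps the others linearly independent. The right-hand side of (\ref{diff})
is zero. So the two coefficients in (ii) are both equal to
$\int_{\overline{Y^\circ}}S_J(z_1,\dots,z_d)$. By Proposition \ref{int}, this is the sum of the
coefficients in $S_J(z_1,\dots,z_d)$ of the monomials $z^\beta$ with
$\beta_1+\cdots+\beta_l\le l$ for all $l$.

Note that $|J|=d$. By the cycle lemma, a sequence $(\beta_0,\dots,\beta_d)$ of nonnegative
integers with sum $d$ has $d+1$ distinct cyclic shifts, and exactly one of them satisfies
$\beta_0+\cdots+\beta_l\le l$ for all $l\ge0$. This shift has $\beta_0=0$. Since
$S_J(z_0,\dots,z_d)$ is symmetric, our sum is the sum of all its coefficients divided by
$d+1$. The product in (ii) is the hook-content formula.
\qed

\begin{corollary}
Let $d,r\ge1$. A Schur function $S_I$ occurs in $\T^{A_d}_r$ if and only if $I$ is a
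partition of $dr$ with at most $d$ parts. The $h$-part of $\T^{A_d}_r$ is nonzero if and
only if $h(r+h-1)\le dr$.
\end{corollary}
\proof
The product $(S_r)^d$ is a summand of $L^{(d)}_r$. It contains every such $S_I$, because
$I$ dominates $(r^d)$. No longer partition occurs in $L^{(d)}_r$. So the first assertion
follows from Theorem \ref{bound}(i).

The inequality is necessary for degree reasons. If it holds, then $h\le d$. Adding the
missing boxes to one row of $((r+h-1)^h)$, we get a partition which occurs in the $h$-part.
\qed

\section{Appendix: The $h$-parts for $A_4$}

We prove Theorem \ref{A4}. Here $d=4$, and the notation (\ref{letters}) is in force. The
identities $z_4-p=(z_3-e)+(z_4-g)$ and $z_4-b=(z_3-a)+(z_4-g)$ give
$$
G_4=\frac{[ae|aef]+[a|abef]+[abefg]}{y-a}\,.
$$
We have $f-c=2(y-a)$ and $e-b=y-a$. In each bracket, replace first $f$ by $c$, and then
each $e$ by $b$, from left to right. Keeping track of the differences, we get
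$$
\begin{aligned}
{[ae|aef]}/(y-a)&=[a|ab|abc]+2[ae|acef]+[abe|ace]+[ab|abce],\\
{[a|abef]}/(y-a)&=[a|a|abbc]+2[a|abcef]+[a|abbce],\\
{[abefg]}/(y-a)&=[a|\emptyset|abbcg]+2[abcefg]+[abbceg].
\end{aligned}
$$
The three series
$$
[a|a|abbc],\qquad[abbceg],\qquad[a|abbce]+[a|\emptyset|abbcg]
$$
are $\sigma_2$-invariant, so $\Phi_r$ kills them. Moreover, $z_4-b=x+(z_4-c)$ gives
$[abe|ace]=x[abe|abce]+[abe|abe]$, and the last series is $\sigma_3$-invariant. Hence
\begin{equation}\label{parts}
\T^{A_4}_r=\Phi_r\bigl([a|ab|abc]\bigr)+\Phi_r({\cal P})+2\,\Phi_r\bigl([abcefg]\bigr),
\end{equation}
where
$$
{\cal P}=2[a|abcef]+2[ae|acef]+[ab|abce]+x\,[abe|abce].
$$
The monomials of the three series in (\ref{parts}) have exactly one, two and three
nonnegative exponents, respectively. So the three terms are the $1$-part, the $2$-part and
the $3$-part. The first one is $F^{(4)}_r$ by \cite{P}.

\smallskip

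To a series $F$ in negative powers of $z_3$ and $z_4$, attach the array whose $(i,j)$th entry
is the coefficient of $z_3^{-i-1}z_4^{-j-1}$ in $F-\sigma_3F$. Multiplication of $F$ by $[t|t]$
acts on this array as $t*$. Indeed, the entry $(i',j')$ contributes to the entry $(i,j)$ with
the sign $+$ if $i'<i$ and $j'<j$, and with the sign $-$ if $j'<i$.

The coefficient of $z_3^{-i-1}z_4^{-j-1}$ in $[b|bU]$ is
$\sum_{n<j}S_{n+1-|U|}(U)\,b^{\,i+j-1-n}$. So the array of $[b|bU]$ is $D(U)$. The array of
$[a|afU]$ has entries
$$
\sum_nS_{n-|U|}(U)\,\bigl(a^iS_{j-1-n}(a,f)-a^jS_{i-1-n}(a,f)\bigr).
$$
The difference in parentheses vanishes for $n\ge j$. For $n<j$, it equals
$$
\sum_{l=\max(0,i-n)}^{j-1-n}a^{\,i+j-1-n-l}f^{\,l}
=a^{\min(i,n)}\,S_{\max(0,i-n),\,j-1-n}(a,f).
$$
So this array is $B(U)$. It follows that the array of $\cal P$ is $P$.

The number $\gamma^{ij}_{lm}$ is the coefficient of $x^{m+1}y^l$ in $P_{ij}-\sigma_1P_{ij}$.
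Applying $\Phi_r$ to the monomials $x^{m+1}y^lz_3^{-i-1}z_4^{-j-1}$, we obtain the stated $2$-part.

\smallskip

It remains to compute the $3$-part. We have $[eg]=\dd_2[e]$. Using (\ref{adj}) for each power of
$z_4$, and then (\ref{rules}), we find
$$
2\,\Phi_r\bigl([abcefg]\bigr)=2\,\Phi_r\bigl([abce]\,\dd_2[f]\bigr)
=4\,\Phi_r\Bigl([bce]\prod_{l=1}^3\frac1{z_4-2z_l}\Bigr).
$$
The series is homogeneous of degree $-6$, so we may put $z_4=1$. Set
$\varphi(x)=1/((1-3x)(1-4x))$. The definition of the Pascal staircase gives
$$
[bce]-\sigma_1[bce]=\frac{\varphi(x)-\varphi(y)}{1-x-y}
=\sum_{i>j\ge0}E_{ij}\,(x^iy^j-x^jy^i).
$$
Let ${\rm Alt}$ denote antisymmetrization in $z_1,z_2,z_3$. Then
$$
{\rm Alt}\,[bce]=\sum_{i>j>0}E_{ij}\,{\rm Alt}(z_1^iz_2^j).
$$
By Pieri's rule, for $i>j>0$,
$$
{\rm Alt}(z_1^iz_2^j)\prod_{\nu=1}^3\frac1{1-2z_\nu}
=\sum_{0\le l<j\le m<i\le n}2^{\,l+m+n-i-j}\,{\rm Alt}(z_1^nz_2^mz_3^l),
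$$
the sum being over $l,m,n$. Finally,
$$
\Phi_r(z_1^nz_2^mz_3^lz_4^{-6-l-m-n})=S_{r-3-l-m-n,\ r+2+l,\ r+1+m,\ r+n}\,.
$$
This gives the stated $3$-part, and Theorem \ref{A4} is proved.
\qed

\end{document}
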